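\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\rp}{\varrho_{\mathrm{poly}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Polynomial-time separation rates for private signal detection in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
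We study how weak a signal can be detected by a test that is both $\epsilon$-differentially private and computable in polynomial time, in linear regression and generalised linear models with an unknown sub-Gaussian design. The minimax rate is known, but efficient tests were known to attain it only for $\epsilon\gtrsim n^{-1/2}$. For the remaining range we construct a polynomial-time test and prove a low-degree lower bound that matches its rate up to polylogarithmic factors, whenever $n$ is at most polynomial in the sparsity $s$. The rate has infinitely many regimes: it changes form each time $n$ passes a power of $\min\{d,s^2\}$. For dense signals, it equals the minimax rate when $d\geq n$ and is polynomially larger when $d$ is a smaller power of $n$. We also prove that, under the standard planted clique hypothesis, no polynomial-time private test attains the minimax rate at all sparsity levels. Our test is built from a zero-sum game between two sum-of-squares relaxations, and from a certificate that no small subset of a sub-Gaussian sample has a large sum.
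\end{abstract}

\section{Introduction}
Given $n$ observations from a regression model with coefficient $\beta\in\R^d$, signal detection is the problem of testing
\[
H_0:\beta=0\qquad\text{against}\qquad H_1:\|\beta\|_2\geq r,\ \|\beta\|_0\leq s.
\]
Hung \cite{hung} determined the smallest $r$ for which this is possible under $\epsilon$-differential privacy (DP). For linear regression and binary generalised linear models (GLMs) it is, up to logarithmic factors,
\begin{equation}\label{eq:minimax}
\varrho:=\min\Big\{\frac{d^{1/4}}{n^{1/2}}+\frac{d^{1/4}}{n^{3/4}\epsilon^{1/2}},\sqrt{\frac sn}\Big\}+\frac1{n\epsilon}.
\end{equation}
The tests attaining \eqref{eq:minimax} are not computationally efficient. The efficient tests in \cite{hung} have rate $D^{1/4}\{n^{-1/2}+(n\epsilon)^{-1}\}$, where $D:=\min\{d,s^2\}$, and this agrees with \eqref{eq:minimax} when $\epsilon\gtrsim n^{-1/2}$. The first open problem of that paper asks whether \eqref{eq:minimax} is attainable in polynomial time for smaller $\epsilon$.

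We show that the answer is negative under the planted clique hypothesis, and we identify the rate that takes the place of \eqref{eq:minimax}. Let $\epsilon\leq n^{-1/2}$, and let $q\geq1$ be an integer with $D^{q-1}\leq n\leq D^q$. The rate is
\begin{equation}\label{eq:rate}
\rp:=\frac{L_*}{n\epsilon},\qquad L_*:=\min\Big\{D^{1/4}(\sqrt n\,\epsilon)^{\frac1{2q}},\ (n\epsilon)^{\frac1{2q-2}}\Big\},
\end{equation}
where the second entry is omitted if $q=1$. Table \ref{tab} gives three examples.

\begin{table}[h]
\centering
\begin{tabular}{lcccl}
\toprule
&Minimax&Efficient tests of \cite{hung}&$\rp$&Matching lower bound\\
\midrule
$s=d=n$&$n^{-1/8}$&no guarantee&$n^{-1/8}$&minimax\\
$s=\sqrt n$, $d=n$&$n^{-1/4}$&no guarantee&$n^{-1/8}$&planted clique\\
$s=d=\sqrt n$&$n^{-1/4}$&$n^{-1/8}$&$n^{-3/16}$&low-degree\\
\bottomrule
\end{tabular}
\caption{Separation rates in linear regression at $\epsilon=n^{-3/4}$, up to factors $n^{o(1)}$.}\label{tab}
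\end{table}

\subsection{Contributions}
\begin{itemize}
\item We construct a pure-DP test that runs in time $(nd)^{O(q)}$, adapts to the sparsity, and attains \eqref{eq:rate} up to polylogarithmic factors (Theorem \ref{thm:upper}).
\item We show that a private test improving on \eqref{eq:rate} by more than polylogarithmic factors would separate two explicit distributions that low-degree polynomials cannot separate (Theorem \ref{thm:lower}). This holds for every $q$, so the barrier is present even without sparsity.
\item We reduce planted clique to private signal detection (Theorem \ref{thm:pc}). The standard hypothesis gives a polynomial gap against all polynomial-time tests. Its bipartite version shows that the exponent in \eqref{eq:rate} is optimal throughout $q=1$.
\end{itemize}

\subsection{Related work}
\noindent\textbf{Private and robust mean testing.} Private Gaussian mean testing was studied in \cite{ckmuz,narayanan}. Narayanan \cite{narayanan} found the minimax rate and an efficient test with privacy cost $d^{1/4}/(n\epsilon)$. For identity-covariance Gaussians, Canonne et al.\ \cite{chlln} gave an efficient test that is near-optimally robust, without a privacy guarantee.

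\medskip\noindent\textbf{Private mechanisms.} Sum-of-squares scores of sensitivity one were used for estimation in \cite{hkmn}, and \cite{hung} suggested trying them for testing. Linder et al.\ \cite{lrss} privatise an arbitrary statistic by maximising it over deletions of records and then applying the shifted inverse mechanism \cite{fdy}, which minimises over further deletions. This takes time exponential in $1/\epsilon$. Our game is a convex relaxation of both steps.

\medskip\noindent\textbf{Sum-of-squares certificates.} Certificates for moments of order $2q$ underlie robust estimation with about $d^q$ or more samples \cite{hl,kss}; sparse versions appear in \cite{dkkpp}. Diakonikolas, Hopkins, Pensia and Tiegel \cite{dhpta} transferred such certificates from Gaussian to sub-Gaussian data by Talagrand's comparison inequality, and we use their idea. The same authors \cite{dhptb} treated fourth moments with fewer than $d^2$ samples, losing an arbitrarily small power of $d$. That is the closest precedent for Proposition \ref{prop:cert}, which covers every order and loses only logarithms.

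\medskip\noindent\textbf{Computational lower bounds.} Matching moments along a hidden direction is a method of \cite{dks}. It was applied to unknown sub-Gaussian laws in \cite{dkkpp,dhptb}, and our low-degree calculation follows \cite{maowein}. Brennan and Bresler \cite{bb} proved hardness of robust sparse mean estimation from a partitioned variant of planted clique. Lower bounds for robust estimation were carried over to private estimation in \cite{gh,dhptb}.

\subsection{Organisation and notation}
The results are stated in Section 2. Section 3 explains the lower bounds, Section 4 constructs the test, and Section 5 lists open problems. The appendices contain the proofs.

Throughout, $n\geq2$, $1/n\leq\epsilon\leq1$, $0\leq\delta\leq\epsilon$ and $\ell:=1+\log\{(n+1)(d+1)\}$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $q$ and the model constants. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_1,\|\cdot\|_\infty$ for entrywise norms. For a random vector, $\|X\|_{\psi_2}$ is the least $K$ such that $\E\exp(\ip uX^2/K^2)\leq2$ for all unit $u$. The letter $G$ denotes a standard Gaussian array, and $\varphi$ is the standard normal density. The monic Hermite polynomials are $\He_j$, and $h_j:=\He_j/\sqrt{j!}$.

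\section{Problem setup and main results}
The data are i.i.d.\ pairs $(X_i,Y_i)$, $i\in[n]$, from one of the models of \cite{hung}.

\begin{assumption}[Covariates]\label{as}
We have $\E X=0$, $\underline\lambda I\preceq\E XX^\top\preceq\overline\lambda I$ and $\|X\|_{\psi_2}\leq C_X$, for fixed constants $0<\underline\lambda<\overline\lambda$ and $C_X^2>8\underline\lambda/3$.
\end{assumption}

Strictness of the inequalities between these constants is used only in the lower bounds, for which we fix $\lambda$ with $\underline\lambda<\lambda<\min\{\overline\lambda,3C_X^2/8\}$.

\subsection{Model classes}
\noindent\textbf{Linear regression.} Here $Y=X^\top\beta+\xi$, with $\xi$ independent of $X$. The law of $\xi$ is unknown, subject to $\Prob(|\xi|\leq M_\xi)\geq p_\xi$ for fixed $M_\xi>0$ and $p_\xi\in(0,1)$.

\medskip\noindent\textbf{Generalised linear models.} Fix a non-degenerate natural exponential family with open parameter space. Given $X$, the response has natural parameter $\vartheta(\gamma+X^\top\beta)$. The unknown intercept $\gamma$ lies in a compact interval $\Gamma$ with non-empty interior. The link $\vartheta$ is monotone, and near $\Gamma$ it is $C^3$ with derivative bounded away from zero. We call the GLM \emph{binary} if $Y$ takes two values.

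\medskip In all these models, Lemma 6 of \cite{hung} and its proof show that $Z:=X\tanh(Y)$ and $\mu:=\E Z$ satisfy
\begin{equation}\label{eq:Z}
\|\mu\|\lesssim1,\quad\|Z-\mu\|_{\psi_2}\lesssim1,\quad\mu=0\ \text{ if }\beta=0,\quad\frac{|\ip\mu\beta|}{\|\beta\|}\gtrsim\min\{\|\beta\|,1\}\ \text{ if }\beta\neq0.
\end{equation}

\subsection{Preliminaries on differential privacy}
A randomised test $\phi\in\{0,1\}$ is $(\epsilon,\delta)$-DP if $\Prob\{\phi(z)=a\}\leq e^\epsilon\Prob\{\phi(z')=a\}+\delta$ for $a\in\{0,1\}$ and all datasets $z,z'$ differing in one record. If a statistic changes by at most one between such datasets, we say it has sensitivity one. Thresholding it after adding $\operatorname{Lap}(1/\epsilon)$ noise is then $(\epsilon,0)$-DP. Since $e^\epsilon-1+\delta\leq3\epsilon$, every $(\epsilon,\delta)$-DP test and every coupled pair of random datasets satisfy
\begin{equation}\label{eq:couple}
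|\Prob\{\phi(z)=1\}-\Prob\{\phi(z')=1\}|\leq3\epsilon\,\E\#\{i:z_i\neq z_i'\}.
\end{equation}

\subsection{Polynomial-time separation rates}
A test \emph{has separation} $r$ if its worst-case type-I error and its worst-case type-II error over $\|\beta\|\geq r$, $\|\beta\|_0\leq s$ sum to at most $1/3$. Define
\[
\rho_q(D):=\frac{D^{1/4}}{\sqrt n}+\Big(1+\frac{D^q}n\Big)^{\frac1{4q}}\Big(\frac1{n\epsilon}\Big)^{1-\frac1{2q}}.
\]

\begin{theorem}\label{thm:upper}
Fix an integer $q_0\geq1$ and any of the model classes. There are a constant $C$ and an $(\epsilon,0)$-DP test, computable in time $(nd)^{O(q_0)}$, with type-I error at most $1/6$ and the following property. For every $s\in[d]$ and $q\leq q_0$ such that $D=\min\{d,s^2\}$ satisfies $D^{q-1}\leq n$, the type-II error is at most $1/6$ whenever
\[
\|\beta\|_0\leq s\qquad\text{and}\qquad\min\{\|\beta\|,1\}\geq C\ell^C\rho_q(D).
\]
\end{theorem}

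Suppose that $D^{q-1}\leq n\leq D^q$. For $\epsilon\geq n^{-1/2}$, we have $\rho_q(D)\asymp D^{1/4}/\sqrt n$, the non-private rate. For $\epsilon\leq n^{-1/2}$, both entries of $L_*$ are at least $D^{1/4}\sqrt n\,\epsilon$. Hence $\min\{\rho_q(D),\rho_{q-1}(D)\}\asymp\rp$, where $\rho_0:=\infty$.

For two laws $\Q_0,\Q_1$ of the dataset, define the degree-$\Delta$ advantage
\[
\Adv_\Delta:=\sup_f\frac{\E_{\Q_1}f-\E_{\Q_0}f}{\sqrt{\operatorname{Var}_{\Q_0}f}}.
\]
The supremum is over polynomials $f$ of degree at most $\Delta$ in $X_{1:n}$ whose coefficients are arbitrary square-integrable functions of $Y_{1:n}$.

\begin{theorem}\label{thm:lower}
Let $\epsilon\leq n^{-1/2}$, $D^{q-1}\leq n\leq D^q$ and $\rp\leq1$. Consider linear regression or a binary GLM, or any GLM if $D\leq n$. For every integer $8\leq\Delta\leq L_*$, there are laws $\Q_0,\Q_1$ such that $\Adv_\Delta\leq C/\Delta$, whereas every $(\epsilon,\delta)$-DP test $\phi$ with separation $c\,\rp/(\Delta\ell^2)$ satisfies
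\[
\Q_1(\phi=1)-\Q_0(\phi=1)\geq1/2.
\]
\end{theorem}

The range $\Delta>L_*$ concerns separations below $1/(n\epsilon)$, which \eqref{eq:minimax} already excludes. A vanishing advantage at degree $\Delta=\ell^2$ is a standard form of evidence for computational hardness \cite{kwb}. It is not a proof of hardness, and the heuristic has counterexamples \cite{smao}. We therefore also give a reduction.

The \emph{planted clique hypothesis} states that, for every $\zeta>0$, no randomised polynomial-time algorithm distinguishes an Erd\H os--R\'enyi graph $\mathcal G(N,1/2)$ from one with a random planted clique of size $\lceil N^{1/2-\zeta}\rceil$. Here, to distinguish means that the acceptance probabilities differ by at least $1/2$ for infinitely many $N$. The \emph{bipartite} hypothesis \cite{bb} says the same of an $n\times d$ matrix of fair bits, with $n$ and $d$ polynomially related, and a planted all-ones submatrix on at most $n^{1/2-\zeta}$ rows and $d^{1/2-\zeta}$ columns.

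\begin{theorem}\label{thm:pc}
Consider linear or logistic regression. Let $d,s,\epsilon$ be polynomial-time computable functions of $n$ such that $n^{\Omega(1)}\leq s\leq\sqrt d\leq n^{O(1)}$, $\epsilon\leq n^{-1/2}$ and $\bar r:=\sqrt s/(n^{3/4}\epsilon^{1/2})\leq1$. Assume either
\begin{itemize}
\item[(a)] the planted clique hypothesis, $s\leq\sqrt n$ and $d\geq s\sqrt n$; or
\item[(b)] the bipartite hypothesis.
\end{itemize}
Then, for every fixed $\omega>0$, no polynomial-time $(\epsilon,\delta)$-DP test has separation $n^{-\omega}\bar r$ for all large $n$.
\end{theorem}

We have $\bar r\asymp\rp$ when $\sqrt n\lesssim s\leq\sqrt d$. The rest of the case $q=1$ is $s^2\geq d\geq n$, where $\rp\asymp\varrho$ and our test is minimax optimal. For dense signals with $d=n^a$ and $\epsilon=n^{-b}$, $a>0$, $1/2<b<1$, comparing \eqref{eq:minimax} with \eqref{eq:rate} shows that $\rp/\varrho$ is a positive power of $n$ exactly when $a<1$.

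\begin{remark}
For a non-binary GLM with $D>n$, Theorem \ref{thm:lower} at sparsity $\lfloor\sqrt n\rfloor$ gives the rate $(n\epsilon)^{-1/2}$, using only alternatives of small norm. The response-only test of \cite{hung} attains this rate on such alternatives. For these families, $D$ should thus be replaced by $\min\{D,n\}$ in \eqref{eq:rate}.
\end{remark}

\section{Lower bounds}\label{sec:lower}
Take a response law $P_Y$, a Markov kernel $(Q_y)$ to $\R$ and a unit vector $v$. Let $Q^v$ be the law of $(X,Y)$ when
\begin{equation}\label{eq:hidden}
X=\sqrt\lambda\,\{Vv+(I-vv^\top)G\},
\end{equation}
$Y\sim P_Y$ and $V\mid Y\sim Q_Y$. Let $\Q_0:=\{\N(0,\lambda I)\otimes P_Y\}^{\otimes n}$. Let $\Q_1$ be the mixture of $(Q^v)^{\otimes n}$ over $v$ uniform among vectors with $s$ non-zero entries equal to $\pm s^{-1/2}$.

\begin{lemma}\label{lem:adv}
With $\kappa_j:=\int(\int h_j\,dQ_y)^2P_Y(dy)$, we have
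\[
\Adv_\Delta^2\leq e\Big[\exp\Big\{n\sum_{j=1}^\Delta\kappa_j\big(\Delta/\sqrt D\big)^j\Big\}-1\Big].
\]
\end{lemma}

\subsection{Role of the unknown covariate distribution}
By \eqref{eq:couple}, a private test barely reacts to a fraction $\eta=c/(n\epsilon)$ of the records. Placing these records at distance $L$ along $v$ can cancel a signal of size $\eta L$. They add about $\eta L^j$ to the $j$th moment of $V$ for even $j$, and this trace can be hidden in two ways. If $\eta L^j\lesssim1$, it can be absorbed by changing the covariate distribution. If $\eta L^j\ll D^{j/4}/\sqrt n$, Lemma \ref{lem:adv} shows that low-degree polynomials miss it. Imposing the first condition at $j=2q-2$ and the second at $j=2q$ gives the two entries of $L_*$.

\begin{lemma}\label{lem:constr}
There is a constant $c_0>0$ with the following property. Let $L\geq1$ and $\eta>0$ satisfy $\eta\max\{L,L^{2q-2}\}\leq c_0$, and put $r:=c_0\eta L/\ell^2$. Then $P_Y$ and $(Q_y)$ can be chosen so that:
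\begin{itemize}
\item[(a)] each $Q^v$ is within total variation distance $\eta+3n^{-2}$ of a law in the model with $\beta=rv/\sqrt\lambda$;
\item[(b)] $\N(0,\lambda I)\otimes P_Y$ is a null law for linear regression and binary GLMs, and is within total variation distance $Cr^2$ of a null law for other GLMs;
\item[(c)] for all $y$, $\int h_j\,dQ_y=0$ if $1\leq j<2q$, and $|\int h_j\,dQ_y|\leq C\eta(2L)^j$ if $j\geq2q$.
\end{itemize}
\end{lemma}

\subsection{Reduction from planted clique}
We turn the graph into a Gaussian matrix in which about $\sqrt n$ rows have a sparse mean, as in \cite{mawu}. Following an idea of \cite{bb}, we then mix the rows linearly. We use a centred sparse random matrix for this. It gives a common small mean to all but $o(1/\epsilon)$ of the output rows, and by \eqref{eq:couple} the other rows do not matter. As we need no control over them, the clique need not respect any partition. The proofs for this section are in Appendix \ref{app:lower}.

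\section{Upper bounds}\label{sec:upper}
The test uses only the vectors $Z_i=X_i\tanh(Y_i)$ and the properties \eqref{eq:Z}, so it applies equally to mean testing for sub-Gaussian vectors with unknown covariance. We set $k:=\lceil10q_0/\epsilon\rceil$ and let constants depend on $q_0$.

\subsection{A deletion game}
Fix $q\leq q_0$ and $s\geq1$. We use variables $w\in\R^n$, where $w_i=1$ means that record $i$ is deleted, and $v\in\R^d$. Let $\K_m$ be the set of linear functionals $\pE$ on polynomials of degree at most $4q$ in $(w,v)$ such that
\begin{gather*}
\pE1=1,\qquad\|\pE v\|_1\leq\sqrt s,\qquad\|\pE v^{\otimes2q}\|_1\leq s^q,\qquad\pE[f\cdot(w_i^2-w_i)]=0,\\
\pE f^2\geq0,\qquad\pE\big[f^2\big(m-\textstyle\sum_iw_i\big)\big]\geq0,\qquad\pE[f^2(1-\|v\|^2)]\geq0,
\end{gather*}
for all $i$ and all $f$ for which the argument has degree at most $4q$. These pseudo-expectations relax the deletion of at most $m$ records. In particular, $\K_m$ contains evaluation at $(0,u)$ for every $u\in\mathcal U:=\{u:\|u\|\leq1,\|u\|_0\leq s\}$.

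A \emph{weighted statistic} $F(z;x,v)$ is a polynomial of degree at most $4q$ in $(x,v)\in\R^{n+d}$. Its coefficients are polynomial-time computable from the dataset $z$, and its restriction to $x_i=0$ must not depend on $z_i$. Put
\[
\overline F(z):=\max_{\pE\in\K_{2k}}\pE F(z;\one-w,v),\qquad\underline F(z):=\max_{u\in\mathcal U}\min_{\pE\in\K_{2k}}\pE F(z;\one-w,u).
\]

\begin{proposition}\label{prop:game}
For every weighted statistic $F$ and $\tau>0$, there is a score $T$ of sensitivity one, computable in time $(nd)^{O(q)}$, such that $T(z)=0$ if $\overline F(z)\leq\tau$, and $T(z)=k+1$ if $\underline F(z)>2\tau$.
\end{proposition}

The score comes from a game in which one player deletes records to lower $F$ and another deletes records to raise it. They share a budget of $3k$ deletions. Changing a record can be offset by moving one unit of budget between the players. The relaxed payoff is bilinear, so the game can be solved efficiently.

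\subsection{A certificate for sums over small subsets}
Under the null, the maximising player must be unable to create a signal. The following bound is the main step. It applies below the sample size $d^q$ at which the empirical moments of order $2q$ become bounded.

\begin{proposition}\label{prop:cert}
Let $q\geq2$ and $d^{q-1}\leq n$. If $Z_1,\dots,Z_n$ are independent and centred with $\|Z_i\|_{\psi_2}\lesssim1$, then
\[
\mathcal R(Z):=\max_{\pE\in\K_{2k}}\Big(\pE\Big\|\sum_iw_iZ_i\Big\|^2\Big)^{1/2}\qquad\text{satisfies}\qquad\E\,\mathcal R(Z)\lesssim\ell^Cn\rho_q(d).
\]
\end{proposition}

\subsection{The dense and sparse tests}
We use the weighted statistics
\[
F_{\mathrm{dense}}:=\sum_{i\neq j}x_ix_j\ip{z_i}{z_j},\qquad F_{\mathrm{sparse}}:=\sum_ix_i\ip{z_i}v.
\]

\begin{proposition}\label{prop:tests}
Fix $\alpha\in(0,1)$. Let $Z_1,\dots,Z_n$ be i.i.d.\ with mean $\mu$, where $\|\mu\|\lesssim1$ and $\|Z_1-\mu\|_{\psi_2}\lesssim1$. Let $F=F_{\mathrm{sparse}}$, or let $F=F_{\mathrm{dense}}$ and $d^{q-1}\leq n$. There is a threshold $\tau$, not depending on the law of $Z_1$, such that $\Prob\{\overline F(Z)>\tau\}\leq\alpha/\ell$ if $\mu=0$, and $\Prob\{\underline F(Z)>2\tau\}\geq0.9$ if
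\[
\max_{u\in\mathcal U}\ip u\mu\geq C_\alpha\ell^C\rho_q(s^2)\quad\text{(sparse case)},\qquad\|\mu\|\geq C_\alpha\ell^C\rho_q(d)\quad\text{(dense case)}.
\]
\end{proposition}

The three propositions are proved in Appendix \ref{app:upper}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For each $q\leq q_0$, form the sparse scores at the sparsity levels $1,2,4,\dots,2^{\lceil\log_2d\rceil}$. If $d^{q-1}\leq n$, also form the dense score, with $s=d$. This gives at most $4q_0\ell$ scores, and we take $\alpha=1/(40q_0)$. Their maximum $T$ has sensitivity one, so rejecting when $T+\operatorname{Lap}(1/\epsilon)>k/2$ is $(\epsilon,0)$-DP. Under the null, $T=0$ with probability at least $0.9$. Under the stated alternatives, \eqref{eq:Z} and Proposition \ref{prop:tests} give $T=k+1$ with probability at least $0.9$: use the dense score if $D=d$, and the sparsity level in $[s,2s)$ otherwise. The noise adds at most $e^{-k\epsilon/2}\leq e^{-5}$ to each error.
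\end{proof}

\section{Discussion}
Under strong privacy, efficient tests must decide whether a small group of records is responsible for an apparent signal. Our bounds indicate that their ability to do so is set by the highest covariate moment that the sample size lets them check. Two questions remain. For most of the range $q\geq2$, including the whole dense gap, our evidence of hardness is a low-degree bound, and we have no reduction from a standard hypothesis. Also, our test solves large semidefinite programmes, and a practical version would need a faster way to solve the deletion game.

\appendix
\section{Technical details for Section \ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma \ref{lem:adv}}
We may take $\lambda=1$. Expand $f=\sum_{|\alpha|\leq\Delta}f_\alpha(Y_{1:n})h_\alpha(X_{1:n})$ in the orthonormal Hermite basis, and let $c_\alpha:=\E_{\Q_1}[h_\alpha(X_{1:n})\mid Y_{1:n}]$. The responses have the same law under $\Q_0$ and $\Q_1$, so Cauchy--Schwarz gives $\Adv_\Delta^2\leq\sum_{1\leq|\alpha|\leq\Delta}\E c_\alpha^2$. For one observation from $Q^v$,
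\[
\E\big[e^{\ip Xt-\|t\|^2/2}\mid Y=y\big]=\sum_j\frac{\ip vt^j}{j!}\int\He_j\,dQ_y.
\]
Hence $\E[h_a(X)\mid Y=y]=(j!/a!)^{1/2}v^a\int h_j\,dQ_y$ for a multi-index $a$ with $|a|=j$. Under $\Q_1$, the direction $v$ is independent of the responses. With $v'$ an independent copy of $v$, the multinomial theorem gives
\begin{equation}\label{eq:advsum}
\Adv_\Delta^2\leq\sum_{1\leq j_1+\dots+j_n\leq\Delta}\E\ip v{v'}^{j_1+\dots+j_n}\prod_i\kappa_{j_i},\qquad\kappa_0=1.
\end{equation}
The size $K$ of the common support of $v$ and $v'$ satisfies $\E\binom Km\leq(s^2/d)^m/m!$. Since $\sqrt D\leq s$,
\[
\E\cosh\big(\sqrt D\ip v{v'}\big)=\E\cosh(\sqrt D/s)^K\leq\E(1+D/s^2)^K\leq e^{D/d}\leq e.
\]
Odd moments of $\ip v{v'}$ vanish, so $0\leq\E\ip v{v'}^m\leq e\,m!\,D^{-m/2}\leq e(\Delta/\sqrt D)^m$ for $m\leq\Delta$. Substituting into \eqref{eq:advsum} and using $(1+x)^n\leq e^{nx}$ proves the lemma.\qed

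\subsection{Proof of Lemma \ref{lem:constr}}
Fix an intercept in the interior of $\Gamma$. For linear regression, fix instead an error law $\N(0,\sigma_0^2)$ with $\Prob(|\xi|\leq M_\xi)>p_\xi$. Let $P_t$ be the response law given $X^\top\beta=t$, let $\Lambda_t:=dP_t/dP_0$, and let $S:=\partial_t\Lambda_t|_{t=0}$. The exponential family form gives $t_0>0$ such that, for $|t|\leq t_0$,
\begin{equation}\label{eq:family}
|\log\Lambda_t(y)|\leq C|t|(1+|y|),\qquad\int e^{c|y|}dP_t\leq C,\qquad\|\Lambda_t-1-tS\|_{L_1(P_0)}\leq Ct^2.
\end{equation}
The last bound follows from $|\partial_t^2\Lambda_t|\leq C(1+y^2)\Lambda_t$. It extends to all $t$, because its left side is at most $2+C|t|$.

Given $m_0,\dots,m_{2q-1}$, there is a unique polynomial $p$ of degree less than $2q$ with $\int_{-1}^1x^jp(x)\,dx=m_j$. It is linear in $(m_j)$, so $\sup_{[-1,1]}|p|\leq C\max_j|m_j|$. We call $p$ the polynomial with moments $m_j$.

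\step{The covariate distribution.} Let $\nu$ be uniform on $[-L,L]$. Let $p$ be the polynomial with moments $\frac\eta{1-\eta}(\int x^j\varphi-\int x^jd\nu)$. These vanish for $j=0$ and for odd $j$, so $|p|\leq C\eta L^{2q-2}\leq Cc_0$ on $[-1,1]$. Thus $\varphi+p\one_{[-1,1]}$ is the density of a centred law $P_V$, and it lies within a factor $1\pm Cc_0$ of $\varphi$. By construction, $(1-\eta)P_V+\eta\nu$ has standard normal moments up to order $2q-1$.

Draw $V\sim P_V$ and $Y\mid V\sim P_{rV}$, and define $X$ by \eqref{eq:hidden}. The density of $X$ is within a factor $1\pm Cc_0$ of that of $\N(0,\lambda I)$. By the choice of $\lambda$, Assumption \ref{as} holds for small $c_0$. So $(X,Y)$ follows the model with $\beta=rv/\sqrt\lambda$.

Let $P_Y$ be the law of $Y$. As $\E V=0$, \eqref{eq:family} shows that $P_Y$ is within total variation distance $Cr^2$ of $P_0$. In linear regression, $P_Y$ is therefore an admissible error law. In a binary GLM, the success probability is continuous and strictly monotone in the intercept, so $P_Y$ is the null response law at a nearby intercept. This proves (b).

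\step{Truncation.} Let $B:=C_B\ell$ for a large constant $C_B$, and take $c_0$ so small that $rB\leq t_0$. By \eqref{eq:family}, the event $\mathcal E:=\{|V|\leq B,|Y|\leq B\}$ has probability at least $1-n^{-2}$. Set
\[
g_y(x):=\frac{\Lambda_{rx}(y)}{\E[\Lambda_{rV}(y)\mid|V|\leq B]}-1\quad\text{for }|x|,|y|\leq B,
\]
and $g_y(x):=0$ otherwise. Then $\int g_y\,dP_V=0$ and $|g_y|\leq Cr\ell^2=Cc_0\eta L$. Given $\mathcal E$ and $Y=y$, the law of $V$ is $(1+g_y)P_V$ conditioned on $[-B,B]$. It follows that $P_Y(dy)\{1+g_y(x)\}P_V(dx)$ is within $3n^{-2}$ of the law of $(V,Y)$. Indeed, we lose at most $n^{-2}$ in each of three steps: conditioning on $\mathcal E$, restoring the marginal of $Y$, and removing the conditioning on $[-B,B]$.

\step{Cancelling the signal.} Let $p_y$ be the polynomial with moments $-2(1-\eta)\eta^{-1}L^{-j}\int x^jg_y\,dP_V$. The zeroth moment vanishes and the others are at most $Cc_0$, so $|p_y|\leq1$ on $[-1,1]$. Define the probability measure
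\[
Q_y(dx):=(1-\eta)\{1+g_y(x)\}P_V(dx)+\eta\{1+p_y(x/L)\}\nu(dx).
\]
The previous step gives (a). The contributions of $g_y$ and $p_y$ to moments of order less than $2q$ cancel, which gives the first part of (c). The Hermite recurrence yields $|h_{j+1}|\leq|x||h_j|+|h_{j-1}|$, and hence $|h_j(x)|\leq(1+|x|)^j$. Also $\int|h_j|\,dP_V\leq2$. For $j\geq2q$, therefore,
\[
\Big|\int h_j\,dQ_y\Big|\lesssim2^j\eta L^{2q-2}+\eta L+\eta(1+L)^j\lesssim\eta(2L)^j.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:lower}}
Apply Lemma \ref{lem:constr} with $L:=L_*/\Delta$ and $\eta:=c_1/(n\epsilon)$, for a small constant $c_1\leq c_0$. Its conditions follow from $\rp\leq1$ and the second entry of $L_*$. We obtain $r=c_0c_1\rp/(\Delta\ell^2)$.

The first entry of $L_*$ gives $4L^2\Delta/\sqrt D\leq(4/\Delta)(\sqrt n\,\epsilon)^{1/q}\leq1/2$. By part (c),
\[
n\sum_{j\geq1}\kappa_j(\Delta/\sqrt D)^j\lesssim n\eta^2(4/\Delta)^{2q}\,n\epsilon^2\lesssim\Delta^{-2},
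\]
so Lemma \ref{lem:adv} gives $\Adv_\Delta\leq C/\Delta$.

Now let $\phi$ be private with separation $r/\sqrt\lambda$. Couple the observations one at a time using (a) and (b), apply \eqref{eq:couple}, and average over $v$. This gives
\[
\Q_1(\phi=1)-\Q_0(\phi=1)\geq2/3-3c_1-9\epsilon/n-Cn\epsilon r^2,
\]
where the last term appears only for non-binary GLMs. For those, $D\leq n$ implies $L_*^2\leq n\epsilon$, so $n\epsilon r^2\leq c_1^2$. Finally, $\sqrt n\geq n\epsilon\geq L_*\geq8$ gives $9\epsilon/n\leq9/512$. The right side thus exceeds $1/2$ for small $c_1$.\qed

\subsection{Proof of Theorem \ref{thm:pc}}
We describe the reduction with real-valued random variables; see \cite{mawu} for the standard discretisation. Fix $0<\zeta\leq\min\{\omega/2,1/4\}$ with $s\geq n^{2\zeta}$ for large $n$.

We start from an $n\times d$ matrix of fair bits. In the planted case it contains an all-ones submatrix $K\times S$, where $|K|\asymp n^{1/2-\zeta}$ and $|S|\asymp sn^{-\zeta}$ with probability $1-o(1)$. Under (b), this is the given instance. Under (a), take a graph on $2n$ vertices, keep the adjacencies between the first $n$ vertices and $\lfloor s\sqrt n\rfloor$ of the others, and pad with fresh columns. We condition on $K$ and $S$.

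\step{Gaussian entries.} Put $\theta:=1/(2\ell)$ and $\chi(x):=(e^{\theta x-\theta^2/2}-1)\one\{|x-\theta/2|\leq\ell\}$. Then $|\chi|\leq1$, and $\int\chi\varphi=0$ by symmetry about $\theta/2$. Replace each bit $b$ by a draw from the density $\varphi\{1+(2b-1)\chi\}$. A fair bit becomes exactly $\N(0,1)$. A planted bit becomes $\N(\theta,1)$ up to total variation $2e^{-(\ell-1)^2/2}=o(1/(nd))$. Up to total variation $o(1)$, the new matrix is $W=G$ in the null case and $W=G+\theta\one_K\one_S^\top$ in the planted case.

\step{Mixing the rows.} Let $p:=1/(n^{3/2}\epsilon)\in[1/n,1]$, and let $H$ be an $n\times n$ matrix of independent Bernoulli$(p)$ entries. By Lemma \ref{lem:aux}(iv), $M:=(p\one\one^\top-H)/(C\ell\sqrt{np})$ has $\|M\|\leq1$ with probability $1-o(1)$. On this event, set $Z:=MW+(I-MM^\top)^{1/2}G'$ for a fresh Gaussian matrix $G'$.

Given $H$, the rows $Z_i$ are independent Gaussians with identity covariance, and they are centred in the null case. In the planted case, every row $i$ with $H_{ij}=0$ for all $j\in K$ has the same mean
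\[
\mu=\frac{\theta p|K|}{C\ell\sqrt{np}}\one_S,\qquad\|\mu\|\asymp\ell^{-2}n^{-3\zeta/2}\,\bar r=o(1).
\]
The expected number of other rows is at most $np|K|=o(1/\epsilon)$. The next step acts on each row separately. By \eqref{eq:couple}, we may therefore treat all rows as i.i.d.\ $\N(\mu,I)$, changing the rejection probability by $o(1)$.

\step{Responses.} For linear regression, draw $Y_i\sim\N(0,\sigma_0^2)$ with $\sigma_0$ as above, and put $t_i:=Y_i/\ell$. With probability $1-o(1)$, all $|t_i|\leq1$. For logistic regression, draw $Y_i\in\{0,1\}$ with log-odds $\gamma_0$ in the interior of $\Gamma$, and put $t_i:=Y_i-\E Y_i$. In both cases let
\[
X_i:=\sqrt\lambda\,\{t_iZ_i+(1-t_i^2)^{1/2}G_i''\},\qquad\text{so that}\qquad X_i/\sqrt\lambda\mid Y_i\sim\N(t_i\mu,I).
\]
Assumption \ref{as} holds because $\|\mu\|=o(1)$, and $\mu=0$ gives a null law. In the linear case, the displayed conditional law makes $(X_i,Y_i)$ jointly Gaussian. It is a linear model with $\sqrt\lambda\,\beta=\sigma_0^2\ell\mu/(\ell^2+\sigma_0^2\|\mu\|^2)$ and error variance at most $\sigma_0^2$. In the logistic case, Bayes' rule gives a logistic model with $\sqrt\lambda\,\beta=\mu$ and intercept $\gamma_0+O(\|\mu\|^2)$.

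For large $n$ we have $\|\beta\|_0\leq s$ and $\|\beta\|\geq n^{-\omega}\bar r$. A private test with this separation thus distinguishes the planted and null cases with advantage $2/3-o(1)$, contrary to the hypothesis.\qed

\section{Technical details for Section \ref{sec:upper}}\label{app:upper}
Since $k\asymp1/\epsilon\leq n$, we have $n\rho_q(D)\asymp\sqrt nD^{1/4}+k^{1-1/(2q)}(n+\sqrt{nD^q})^{1/(2q)}$. In particular,
\begin{equation}\label{eq:dom}
k+\sqrt nD^{1/4}(k/\sqrt n)^a\lesssim n\rho_q(D)\qquad\text{for }0\leq a\leq1-1/(2q).
\end{equation}

\subsection{Proof of Proposition \ref{prop:game}}
Let $\pE$ act on $w$ and let $\pE'$ act on separate variables $(w',v)$. With $\circ$ the entrywise product, define
\[
\Pi_z(\pE,\pE'):=\pE\,\pE'F\big(z;(\one-w)\circ(\one-w'),v\big),\qquad\Phi_j(z):=\min_{\pE\in\K_{k+j}}\ \max_{\pE'\in\K_{2k-j}}\Pi_z(\pE,\pE')
\]
for $0\leq j\leq k$. Either player may evaluate at a point $(0,u)$, so $\underline F\leq\Phi_j\leq\overline F$.

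\step{Exchanging a deletion.} For $\pE\in\K_m$, let $\pE_if:=\pE\bar f$, where $\bar f$ is $f$ with $w_i$ set to one. Then $\pE_i\in\K_{m+1}$. Indeed,
\[
\pE_i\big[f^2\big(m+1-\textstyle\sum_lw_l\big)\big]=\pE\big[\bar f^2\big(m-\sum_lw_l\big)\big]+\pE(\bar fw_i)^2\geq0,
\]
and the other constraints are inherited. Suppose that $z$ and $z'$ differ in record $i$, let $j<k$, and let $\pE$ attain $\Phi_j(z)$. For every $\pE'\in\K_{2k-j-1}$,
\[
\Pi_{z'}(\pE_i,\pE')=\Pi_z(\pE,\pE_i')\leq\Phi_j(z).
\]
The equality holds because both sides apply $\pE\,\pE'$ to $F$ with $x_i$ set to zero, which does not involve record $i$. Hence $\Phi_{j+1}(z')\leq\Phi_j(z)$.

\step{The score.} Let $\iota:=\tau/(2k+2)$, and let $\widehat\Phi_j$ be a deterministic approximation of $\Phi_j$ with error at most $\iota$. Define $T(z)$ as the least $j\leq k$ with $\widehat\Phi_j(z)\leq\tau+(2j+1)\iota$, or $k+1$ if there is none. If $T(z)=j<k$, then $\widehat\Phi_{j+1}(z')\leq\widehat\Phi_j(z)+2\iota\leq\tau+(2j+3)\iota$, so $T(z')\leq T(z)+1$. This is trivial if $T(z)\geq k$. By symmetry, $T$ has sensitivity one. The two stated implications follow from $\underline F\leq\Phi_j\leq\overline F$.

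\step{Computation.} Represent $\pE$ by its values on monomials that are multilinear in $w$. Then $\K_m$ is cut out by semidefinite and $\ell_1$ constraints of size $(nd)^{O(q)}$, and these force every coordinate into $[-1,1]$. For $m\geq k>2q$, the constraints hold strictly at the following rational point: $w$ is uniform on binary vectors with at most $2q$ ones, and $v$ is independently uniform on $[-1/(2d),1/(2d)]^d$. So $\K_m$ contains a known ball whose radius has polynomial bit length. The ellipsoid method \cite{gls} evaluates the inner maximum, which is convex in $\pE$, and then minimises it to accuracy $\iota$. The time is polynomial in $(nd)^q$ and the bit length of the input.\qed

\subsection{Proof of Proposition \ref{prop:cert}}
The map $\mathcal R$ is a seminorm on $\R^{nd}$, being a supremum of square roots of positive semidefinite forms. By Lemma \ref{lem:aux}(i), it suffices to treat independent standard Gaussian vectors $g_1,\dots,g_n$.

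Put $p:=q-1\geq1$. Define symmetric Hermite tensors by $e^{\ip gy-\|y\|^2/2}=\sum_j\ip{H_j(g)}{y^{\otimes j}}/j!$, and let $T_i$ be $H_q(g_i)$ written as a $d\times d^p$ matrix. Let $M$ be the symmetric matrix with $n\times n$ blocks
\[
M_{ij}:=T_j^\top T_i\quad(i\neq j),\qquad M_{ii}:=0.
\]
The order of the factors matters. The blocks $T_i^\top T_j$ would represent the same polynomial below, but can give a much larger norm; a similar rearrangement is used in \cite{hss}.

\begin{lemma}\label{lem:sos}
Let $B:=\max\{1,\max_i\|g_i\|^2\}$ and $m\geq1$. Every $\pE\in\K_m$ satisfies
\[
\Big(\pE\Big\|\sum_iw_ig_i\Big\|^2\Big)^{1/2}\lesssim m+m^{1-\frac1{2q}}\|M\|^{\frac1{2q}}+m^{1-\frac1{2p}}B^{1/2}.
\]
\end{lemma}

\begin{proof}
Consider the following polynomials in $w$:
\[
y:=\sum_iw_ig_i,\qquad x_i:=\ip{g_i}y,\qquad\sigma:=\|y\|^2=\sum_iw_ix_i,\qquad S_j:=\sum_iw_ix_i^{2j}.
\]
Write $f\preceq f'$ if, modulo the relations $w_i^2=w_i$, the difference $f'-f$ is a sum of squares plus $m-\sum_iw_i$ times a sum of squares. Such inequalities can be multiplied by sums of squares, including $\sigma$ and $w_i$. All those used below have degree at most $4p+2\leq4q$, so $\pE$ respects them.

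We will use the following fact. If $P$ is an even non-negative polynomial on $\R$ of degree at most $2p$, then $\sigma^pP(x_i/\sqrt\sigma)$ is a sum of squares. To see this, write $P$ as a sum of squares and split each into even and odd parts. The cross terms cancel because $P$ is even. Each remaining term becomes a square or $\sigma$ times a square.

Let $\He_j(x,\sigma):=\sigma^{j/2}\He_j(x/\sqrt\sigma)$ and $\psi_i:=T_iy^{\otimes p}$. The generating function gives $\ip{\psi_i}y=\He_q(x_i,\sigma)$, and differentiating this in $y$ gives
\[
\psi_i=\He_p(x_i,\sigma)\,g_i-p\He_{p-1}(x_i,\sigma)\,y.
\]
Set $u_i:=w_ix_i^{p-1}$ and $\Psi:=\sum_iu_i\psi_i$.

\step{A lower bound.} There is $C_1\geq1$ with $x^{p-1}\He_{p+1}(x)\geq x^{2p}/2-C_1$ on $\R$. The fact above gives
\begin{equation}\label{eq:low}
2\ip\Psi y\succeq S_p-2C_1m\sigma^p.
\end{equation}

\step{An upper bound.} The off-diagonal part of $\|\Psi\|^2$ is the quadratic form of $M$ at $u\otimes y^{\otimes p}$. Thus
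\[
\sum_{i\neq j}u_iu_j\ip{\psi_i}{\psi_j}\preceq\|M\|\,\sigma^pS_{p-1}.
\]
For the diagonal part, $x_i^2\preceq B\sigma$ gives $u_i^2\preceq(B\sigma)^{p-1}w_i$, and the fact above gives
\[
\|\psi_i\|^2\preceq2B\He_p(x_i,\sigma)^2+2p^2\sigma\He_{p-1}(x_i,\sigma)^2\preceq C_2B(x_i^{2p}+\sigma^p).
\]
Combining these bounds,
\begin{equation}\label{eq:up}
\|\Psi\|^2\preceq\|M\|\,\sigma^pS_{p-1}+C_2B^p\sigma^{p-1}(S_p+m\sigma^p).
\end{equation}

\step{Comparing the bounds.} We may assume that $\pE\sigma>0$. Since $\pE[\sigma^{j-1}(\sigma-t)^2]\geq0$ for all real $t$, the sequence $(\pE\sigma^j)_{j\leq2p}$ is log-convex. Its terms are therefore positive, and $\pE\sigma\leq\pE\sigma^{2p}/\pE\sigma^{2p-1}$. Define $a_0,\dots,a_p$ and $L>0$ by
\[
a_j:=\frac{\pE[\sigma^{2p-1-j}S_j]}{\pE\sigma^{2p-1}},\qquad mL^{2p}:=\max\{a_p,4C_1m\}.
\]
Apply the fact to $x^{2j}\leq L^{2j}+L^{2j-2p}x^{2p}$, multiply by $w_i\sigma^{p-1}$ and sum over $i$. This gives $a_j\leq2mL^{2j}$ for $0\leq j\leq p$. Cauchy--Schwarz gives $\sigma^2\preceq mS_1$, so
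\[
\pE\sigma\leq ma_1\leq2m^2L^2.
\]
It remains to bound $L$. Expanding $\pE\|\Psi-\theta\sigma^{p-1}y\|^2\geq0$ and using \eqref{eq:low} and \eqref{eq:up}, we get, for every $\theta>0$,
\[
\theta(a_p-2C_1m)\leq\theta^2+\|M\|a_{p-1}+C_2B^p(a_p+m).
\]
If $a_p<4C_1m$, then $L\lesssim1$. Otherwise $a_p=mL^{2p}$, and the choice $\theta=a_p/4$ gives
\[
m^2L^{4p}/16\leq2\|M\|mL^{2p-2}+2C_2B^pmL^{2p}.
\]
In both cases $L\lesssim1+(\|M\|/m)^{1/(2q)}+B^{1/2}m^{-1/(2p)}$.
\end{proof}

\begin{lemma}\label{lem:norm}
We have $\E\|M\|\lesssim\ell^C\sqrt{(n+d^p)(n+d^q)}$.
\end{lemma}

\begin{proof}
We decouple and then apply the noncommutative Khintchine inequality, as in \cite{blnv}. Write $g_i=(2q)^{-1/2}\sum_{l=1}^{2q}g_i^l$ with independent standard Gaussians $g_i^l$. For fixed $y_1,\dots,y_q$ and $y=(2q)^{-1/2}\sum_{l\leq q}y_l$,
\[
\E\Big[\prod_{l\leq q}e^{\ip{g_i^l}{y_l}-\|y_l\|^2/2}\,\Big|\,g_i\Big]=e^{\ip{g_i}y-\|y\|^2/2}.
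\]
Comparing multilinear terms shows that $\E[g_i^1\otimes\dots\otimes g_i^q\mid g_i]=(2q)^{-q/2}H_q(g_i)$. The same holds for the last $q$ copies.

Put $a_i:=g_i^2\otimes\dots\otimes g_i^q$, $f_j:=g_j^{q+1}$ and $b_j:=g_j^{q+2}\otimes\dots\otimes g_j^{2q}$. Let $M'$ have blocks $M'_{ij}:=\ip{g_i^1}{f_j}\,b_ja_i^\top$ for all $i,j$. For $i\neq j$, we have $\E[M'_{ij}\mid g_{1:n}]=(2q)^{-q}M_{ij}$. Removing the diagonal blocks at most doubles the norm, so Jensen's inequality gives $\E\|M\|\lesssim\E\|M'\|$.

Given all $a_i,b_j,f_j$, the matrix $M'$ is a Gaussian series in the coordinates $g^1_{it}$. Its coefficients are $N_{it}:=\sum_je_ie_j^\top\otimes f_{jt}b_ja_i^\top$, and
\begin{align*}
\sum_{i,t}N_{it}N_{it}^\top&=\operatorname{diag}(\|a_i\|^2)\otimes\sum_j\|f_j\|^2b_jb_j^\top,\\
\sum_{i,t}N_{it}^\top N_{it}&=\big(\ip{f_j\otimes b_j}{f_{j'}\otimes b_{j'}}\big)_{j,j'}\otimes\sum_ia_ia_i^\top.
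\end{align*}
A tensor product of $l\leq q$ independent standard Gaussians is isotropic, and the largest squared norm among $n$ copies has expectation $\lesssim(d\ell)^l$. By Lemma \ref{lem:aux}(iii), the Gram matrix of these copies has expected norm $\lesssim\ell^C(n+d^l)$. The families $(a_i),(b_j),(f_j)$ are independent. So the two displayed matrices have expected norms $\lesssim\ell^Cd^q(n+d^p)$ and $\lesssim\ell^C(n+d^q)(n+d^p)$. Lemma \ref{lem:aux}(ii) completes the proof.
\end{proof}

We now take $m=2k$ in Lemma \ref{lem:sos}. As $d^p\leq n$, Lemma \ref{lem:norm} gives $\E\|M\|\lesssim\ell^C(n+\sqrt{nd^q})$. Also $\E B\lesssim d\ell$. By Jensen's inequality,
\[
\E\,\mathcal R(g)\lesssim\ell^C\big\{k+k^{1-\frac1{2q}}(n+\sqrt{nd^q})^{\frac1{2q}}+k^{1-\frac1{2p}}\sqrt d\big\}.
\]
Since $d^{1/4}\leq n^{1/(4p)}$, the last term is at most $\sqrt n\,d^{1/4}(k/\sqrt n)^{1-1/(2p)}$. The proposition follows from \eqref{eq:dom}.\qed

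\subsection{Proof of Proposition \ref{prop:tests}: the dense case}
Write $\rho:=\rho_q(d)$. Let $A$ be the Gram matrix of $Z_1,\dots,Z_n$ with its diagonal set to zero, so that $F=x^\top Ax$.

\step{Concentration.} We claim that
\begin{equation}\label{eq:conc}
\begin{aligned}
\E\big|\one^\top A\one-n(n-1)\|\mu\|^2\big|&\lesssim n\sqrt d+n^{3/2}\|\mu\|,&\qquad\E\|A\|&\lesssim\sqrt{nd}+n,\\
\E\|A\one\|_\infty&\lesssim\ell(\sqrt{nd}+n\|\mu\|),&\E|\lambda_{\min}(A)|&\lesssim\ell\sqrt{nd}.
\end{aligned}
\end{equation}
Let $R_i:=Z_i-\mu$ and fix a unit vector $x$. The sum $\sum_{i\neq j}x_ix_j\ip{R_i}{R_j}$ is four times the average of $\ip{\sum_{i\in I}x_iR_i}{\sum_{j\notin I}x_jR_j}$ over all $I\subseteq[n]$. By Lemma \ref{lem:aux}(vi), its $L_t$ norm is $\lesssim\sqrt{dt}+t$. Adding the terms linear in the $R_i$ gives
\[
\|x^\top Ax-\E x^\top Ax\|_{L_t}\lesssim\sqrt{dt}+t+\sqrt{nt}\,\|\mu\|,\qquad|\E x^\top Ax|\leq n\|\mu\|^2.
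\]
Taking $x=\one/\sqrt n$ and $t=1$ proves the bound on $\one^\top A\one$. Taking $t=n$ and a $1/4$-net of size $9^n$ proves the bound on $\|A\|$. By Lemma \ref{lem:aux}(vi) again, $(A\one)_i=\ip{R_i+\mu}{\sum_{j\neq i}R_j+(n-1)\mu}$ has $L_\ell$ norm $\lesssim\ell(\sqrt{nd}+n\|\mu\|)$. Since $n^{1/\ell}\leq e$, this bounds $\E\|A\one\|_\infty$. For the last claim, use $\|A\|$ if $n\leq d$. If $n>d$, use $-\max_i\|Z_i\|^2\leq\lambda_{\min}(A)\leq0$ and $\E\max_i\|Z_i\|^2\lesssim d+\ell$.

\step{Type-I error.} Every $\pE\in\K_{2k}$ has $\pE w_i\geq0$ and $\sum_i\pE w_i=\pE\|w\|^2\leq2k$. Hence
\begin{equation}\label{eq:expand}
\big|\pE(\one-w)^\top A(\one-w)-\one^\top A\one-\pE w^\top Aw\big|\leq4k\|A\one\|_\infty.
\end{equation}
We bound $\pE w^\top Aw$ by $2k\|A\|$ if $q=1$, and by $\mathcal R(Z)^2$ if $q\geq2$. By \eqref{eq:dom}, $n\sqrt d+k\sqrt{nd}\lesssim n^2\rho^2$, and for $q=1$ also $kn\lesssim n^2\rho^2$. When $\mu=0$, \eqref{eq:conc} and Proposition \ref{prop:cert} thus give $\E\max\{\overline F,0\}^{1/2}\leq C\ell^Cn\rho$. By Markov's inequality, we may take $\tau:=(C\ell^{C+1}n\rho/\alpha)^2$.

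\step{Type-II error.} We have $\pE w^\top Aw\geq-2k|\lambda_{\min}(A)|$. By \eqref{eq:dom}, \eqref{eq:conc}, \eqref{eq:expand} and Markov's inequality, with probability at least $0.9$,
\[
\underline F\geq n^2\|\mu\|^2/2-C\ell n^2(\rho^2+\rho\|\mu\|).
\]
This exceeds $2\tau$ under the stated condition on $\|\mu\|$.\qed

\subsection{Proof of Proposition \ref{prop:tests}: the sparse case}
Write $\rho:=\rho_q(s^2)$.

\step{Type-I error.} The function $\overline F$ is a non-negative supremum of linear functions of the data. By Lemma \ref{lem:aux}(i), it suffices to bound its expectation for standard Gaussian $g_i$. For $L>0$, the polynomial $L+L^{1-2q}x^{2q}+x$ is non-negative on $\R$, and so is a sum of squares. Both $w_i$ and $1-w_i$ are squares modulo $w_i^2=w_i$. Hence every $\pE\in\K_{2k}$ satisfies
\[
\pE\sum_i(1-w_i)\ip{g_i}v\leq\sqrt s\,\Big\|\sum_ig_i\Big\|_\infty+2kL+L^{1-2q}\,\pE\sum_i\ip{g_i}v^{2q}.
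\]
As in \cite{dkkpp}, the $\ell_1$ constraint gives
\[
\pE\sum_i\ip{g_i}v^{2q}\leq(2q-1)!!\,n+s^q\Big\|\sum_i\big(g_i^{\otimes2q}-\E g_i^{\otimes2q}\big)\Big\|_\infty.
\]
By Lemma \ref{lem:aux}(v) with $t=\ell$, both maximum norms above have expectation $\lesssim\ell^q\sqrt n$. Choosing $L^{2q}=(n+s^q\sqrt n)/k$ gives $\E\overline F\leq C\ell^qn\rho$. We take $\tau:=C\ell^{q+1}n\rho/\alpha$.

\step{Type-II error.} Let $u\in\mathcal U$ maximise $\ip u\mu$. With probability at least $0.9$,
\[
\underline F\geq\sum_i\ip{Z_i}u-2k\max_i|\ip{Z_i}u|\geq n\ip u\mu-C(\sqrt n+k\ell).
\]
By \eqref{eq:dom}, this exceeds $2\tau$ under the stated condition.\qed

\section{Auxiliary lemmas}
\begin{lemma}\label{lem:aux}
The following known bounds hold with absolute constants.
\begin{itemize}
\item[(i)] (Talagrand's comparison; \cite[Section 8.6]{versh}.) Let $W$ be a concatenation of independent centred vectors of $\psi_2$ norm at most $K$. For every bounded set $\mathcal T$, $\E\sup_{t\in\mathcal T}\ip Wt\lesssim K\,\E\sup_{t\in\mathcal T}\ip Gt$.
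\item[(ii)] (\cite[Theorem 4.1.1]{tropp15}.) For fixed $m\times m$ matrices $N_a$,
$\E\|\sum_aG_aN_a\|\lesssim\sqrt{\log(2m)}\max\{\|\sum_aN_aN_a^\top\|,\|\sum_aN_a^\top N_a\|\}^{1/2}$.
\item[(iii)] (\cite[Theorem 5.1]{tropp16}.) For independent $a_1,\dots,a_n\in\R^m$ with $\E a_ia_i^\top=I$,
$\E\|\sum_ia_ia_i^\top\|\lesssim n+\log(2m)\,\E\max_i\|a_i\|^2$.
\item[(iv)] (\cite[Theorem 6.1.1]{tropp15}.) An $n\times n$ matrix with independent centred entries in $[-1,1]$ of variance at most $p$ has norm $\lesssim\sqrt{np\log n}+\log n$ with probability at least $1-1/n$.
\item[(v)] (\cite[Theorem 5.10]{janson}.) For a polynomial $f$ of degree $m$ and $t\geq2$, $\|f(G)\|_{L_t}\leq t^{m/2}\|f(G)\|_{L_2}$.
\item[(vi)] (\cite[Appendix H]{hung}.) If $U,U'\in\R^d$ are independent and centred with $\psi_2$ norm at most one, then $(\E\|U\|^t)^{1/t}\lesssim\sqrt d+\sqrt t$ and $\|\ip U{U'}\|_{L_t}\lesssim\sqrt{dt}+t$ for $t\geq1$.
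\end{itemize}
\end{lemma}

\end{document}
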